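# Reduced Representations of Exchangeable Arrays and Hypergraph Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgs, Chayes, and Lovász proved that two graphons describe the same graph limit exactly when both are pullbacks of one twin-free graphon, and that this graphon is unique up to isomorphism. For hypergraph limits, and for Aldous–Hoover representations in general, the known uniqueness theorems provide only a common pullback. We prove that every exchangeable array, of any dimension, has a *reduced* representation, that all its other representations are pullbacks of this one, and that it is unique up to isomorphism. Reducedness is a local condition: latent labels that cannot be told apart must be equal, unless they lie in a class of positive measure. The main tool is a purification lemma, which replaces auxiliary random variables by functions of the vertex labels.

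## 1 Introduction

### 1.1 Uniqueness of Graph Limits

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. It generates a random graph, and two graphons are *equivalent* if these random graphs have the same law. Any measure-preserving map $\varphi$ gives an equivalent graphon $W^\varphi(x,y)=W(\varphi x,\varphi y)$, called a *pullback* of $W$.

Borgs, Chayes, and Lovász [3, Corollary 2.2] characterized equivalence in two ways:

$$U\text{ is equivalent to }W\iff U^\varphi=W^\psi\ \text{ for some }\varphi,\psi; \tag{1}$$

$$U\text{ is equivalent to }W\iff U=V^\varphi\text{ and }W=V^\psi\ \text{ for some }V,\varphi,\psi. \tag{2}$$

The second characterization comes with a normal form. Two points are *twins* if their rows agree almost everywhere. Merging twins produces a graphon that is determined, up to isomorphism, by the graph limit [3, Theorem 2.1]. Its underlying space may have atoms, which can be resolved into intervals to obtain $V$ on $[0,1]$. Thus the law of the random graph determines a latent space, and not merely a class of functions.

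### 1.2 Hypergraph Limits and Exchangeable Arrays

In higher dimensions, labels on vertices no longer suffice. The representation theorem of Aldous and Hoover [2, 8] uses an independent label for every finite set of vertices, and so do the hypergraph limits of Elek and Szegedy [6] (see also [14]).

The analogue of (1) is the equivalence theorem of Hoover and Kallenberg [10, Theorem 7.28]. Versions for hypergraph limits and for general relational structures appear in [6] and [4]. These theorems compare two representations by adding randomness to both, and they single out no representation.

Normal forms are known in more restricted settings, such as functions of the vertex labels alone [13] and vertex-coloured graphons [9]. Grebík [7] showed that representatives of hypergraph limits can be selected in a Borel way, but a selection does not say how the other representatives relate to the selected one.

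The closest work is that of Coregliano and Towsner [5]. Addressing a question of Hoover about simple representations, they study several notions of the "type" of a tuple. They use these to remove the lower-order variables from representations of sufficiently quasirandom laws, at the cost of adding random orientations. To our knowledge, both (2) and the existence of a twin-free normal form have remained open for $k$-uniform hypergraphs, for every $k\ge3$.

### 1.3 Uniqueness in Every Dimension

We settle both questions, for all exchangeable arrays. We define what it means for a representation to be *reduced*, and prove the following (Theorems 6.2 and 7.3).

- Every exchangeable law has a reduced representation.
- Every representation of that law is a pullback of the reduced one, and this property characterizes reducedness.
- Any two reduced representations of that law are isomorphic.

The definition compares two labels by substituting them into the rest of the structure, over a fixed boundary of lower rank. This is the technique by which Ahrens, North, Shulman, and Tsementzis [1] define indiscernibility in dependently sorted structures, and we use their word for it. Our probabilistic version is a variant of the overlapping types of [5] in which all labels of higher rank are integrated out.

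The main difficulty is that redundant randomness cannot be averaged away. We remove it with a purification lemma (Lemma 5.1), which is used for both existence and uniqueness.

**Remark 1.1.** Like Aldous and Hoover, we draw all labels from $[0,1]$, so atoms remain resolved into sets of positive measure. For graphons this is only a matter of presentation. Example 8.4 shows that for 4-uniform hypergraphs, uniqueness fails if the atoms are collapsed.

## 2 Twins Revisited

We first explain why the graphon construction does not carry over directly. A limit of 3-uniform hypergraphs is described by a symmetric function of six variables $x_1,x_2,x_3,x_{12},x_{13},x_{23}$. The following examples combine two standard ones, both discussed in [5].

Let $W$ be the indicator that an odd number of $x_{12},x_{13},x_{23}$ are less than $1/2$. Let $W'$ be obtained by replacing each $x_{uv}$ with $x_{uv}+x_u+x_v \bmod 1$. Then $W$ and $W'$ are equivalent.

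**Example 2.1 (Rows distinguish too much).** Put $U_n=W'\cdot\{nx_1\}\{nx_2\}\{nx_3\}$, where braces denote fractional parts. The functions $U_1$ and $U_3$ are equivalent. In each of them, distinct values of $x_1$ outside a finite set have distinct rows. Yet they are not isomorphic: the degree of a vertex is an injective function of its label in $U_1$, and a three-to-one function in $U_3$.

**Example 2.2 (Averaging changes the law).** For graphons, twins are merged by taking a conditional expectation. In $W'$ the vertex labels are independent of the resulting hypergraph, so they should all be merged. But the average of $W'$ over $x_1,x_2,x_3$ is the constant $1/2$. This is not equivalent to $W'$, under which any four vertices span an even number of edges.

There is another description of twins in a graphon. Two labels are twins if, for almost every labelling of the other vertices, they give the same conditional law of the graph. This makes sense for labels of any rank: we fix the other labels of the same or lower rank, and integrate out those of higher rank. It identifies the labels $t$, $t+1/3$, and $t+2/3$ in $U_3$, as it should. We make it precise in Section 4, and replace averaging in Section 5.

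## 3 Background: Codings and Relabellings

### 3.1 Codings

Let $I=[0,1]$ and $[m]=\{1,\dots,m\}$. We write $\lambda$ for Lebesgue measure on any countable power of $I$, and call a random element *uniform* if its law is $\lambda$.

A **labelling** of a set $V$ is a family $x=(x_A)$ of elements of $I$, indexed by the finite subsets of $V$, including $\emptyset$. The label $x_A$ has **rank** $|A|$. We write $\Omega$ and $\Omega_m$ for the spaces of labellings of $\mathbb N$ and $[m]$. We use $x_{<j}$, $x_{\le j}$, and $x_{>j}$ for the labels of the indicated ranks, and $x_{\partial A}$ for the labels of the proper subsets of $A$.

A point of $\Omega_j$ is written $(b,t)$, where $b=x_{\partial[j]}$ is its **boundary** and $t=x_{[j]}$. An injection $a:[m]\to\mathbb N$ gives a point $a^*x\in\Omega_m$ by $(a^*x)_B=x_{a(B)}$.

**Definition 3.1 (Coding).** A *coding* $f$ is a sequence of Borel functions $f_m:\Omega_m\to I$, for $m\ge0$. It sends $x\in\Omega$ to the array $f(x)=(f_m(a^*x))_{m,a}$. Two codings are *equivalent* if their arrays have the same law when $x$ is uniform.

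Every jointly exchangeable $I$-valued array, indexed by finite sequences of distinct integers, has the law of some coding [10, Theorem 7.22]. Any standard Borel space of values embeds in $I$, and arrays of dimension $k$ are obtained by taking $f_m=0$ for $m\ne k$. Equalities between codings are understood almost everywhere.

**Definition 3.2 (Relabelling).** A *relabelling* $\varphi$ is a sequence of Borel functions $\varphi_m:\Omega_m\to I$ such that

1. $\varphi_m$ is symmetric, that is, invariant under permutations of $[m]$; and
2. $\varphi_m(b,\cdot)$ preserves $\lambda$ for every $b$.

It acts on labellings by $\varphi(x)_A=\varphi_{|A|}(a^*x)$, where $a$ enumerates $A$. The *pullback* of a coding $f$ is the coding $f\varphi$ given by $(f\varphi)(x)=f(\varphi(x))$.

We call $\varphi$ an *isomorphism* if, for every $m$ and almost every $b$, the map $\varphi_m(b,\cdot)$ is injective on a conull set. We say that $\varphi$ is *concentrated at rank $j$* if $\varphi_m(b,t)=t$ for $m\ne j$.

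Relabellings are closed under composition.

**Lemma 3.3.** *Let $\mathcal K$ be a family of finite subsets of $\mathbb N$ that is closed under subsets. The labels of $\varphi(x)$ on $\mathcal K$ depend only on those of $x$ on $\mathcal K$. When these are fixed, the induced map on the remaining labels preserves $\lambda$.*

*Proof.* The first claim is immediate. For the second, reveal the remaining labels of $x$ in an order compatible with inclusion. Given all earlier labels, each new label of $\varphi(x)$ is uniform. ∎

In particular, $f\varphi$ is equivalent to $f$. We use the following converse.

**Theorem 3.4 (Hoover–Kallenberg [10, Theorem 7.28]; see also [4, Theorem 5.17]).** *If $f$ and $g$ are equivalent codings, then $f\gamma=g\delta$ for some relabellings $\gamma$ and $\delta$.*

**Convention 3.5.** A boundary of rank $j\ge2$ is *sorted* if $x_{\{1\}}<\dots<x_{\{j\}}$. Every boundary of rank $j\le1$ counts as sorted. We define symmetric functions by giving them on sorted boundaries and extending by symmetry. When constructing a relabelling, we may put $\varphi_j(b,t)=t$ on a symmetric Borel null set of boundaries. So it suffices to check the conditions of Definition 3.2 for almost every $b$.

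### 3.2 Inverses and Rearrangements

**Lemma 3.6.** *Let $p:\Omega_j\to I$ be a component of a relabelling. There is a Borel function $r(b,s,u)$, symmetric in $b$, such that for almost every $b$,*

$$(r(b,s,u),\,s)\ \overset{d}{=}\ (t,\,p(b,t))$$

*when $s,u,t$ are independent and uniform. If $p(b,\cdot)$ is injective on a conull set for almost every $b$, then $r$ can be chosen independent of $u$, and $r(b,\cdot)$ is inverse to $p(b,\cdot)$ almost everywhere.*

*Proof.* For sorted $b$, let $r(b,s,\cdot)$ be the quantile function of a regular conditional distribution of $t$ given $(b,p(b,t))=(b,s)$. In the injective case, this distribution is a point mass for almost every $(b,s)$. ∎

It follows that an isomorphism $\varphi$ has an almost everywhere inverse relabelling $\psi$. It is defined recursively by $\psi_m(b,s)=r_m(\psi(b),s)$, where $r_m$ inverts $\varphi_m$.

Call a partition of $I$ into Borel sets **reduced** if there is a conull set that meets each null class in at most one point. Call a function on $I$ reduced if its partition into fibres is. Monotone functions are reduced. The next lemma is Ryff's rearrangement theorem [12], with a parameter.

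**Lemma 3.7.** *Let $\tau:\Omega_j\to I$ be symmetric and Borel, and let $q(b,\cdot)$ be the quantile function of $\tau(b,\cdot)$. There is a symmetric Borel function $p$ such that, for every $b$, the map $p(b,\cdot)$ preserves $\lambda$ and*

$$\tau(b,t)=q(b,p(b,t))\quad\text{for almost every }t.$$

*If $\tau(b,\cdot)$ is reduced, then $p(b,\cdot)$ is injective on a conull set.*

*Proof.* Suppressing $b$, put

$$p(t)=\lambda\{s:\tau(s)<\tau(t)\}+\lambda\{s\le t:\tau(s)=\tau(t)\}.$$

This is jointly Borel and symmetric. Let $F$ be the distribution function of $\tau$. Given $\tau(t)=y$, the value $p(t)$ is uniform on $[F(y-),F(y)]$, which is a single point unless $y$ is an atom. The same holds for a uniform $s$ given $q(s)=y$. Thus $(\tau(t),p(t))$ and $(q(s),s)$ have the same law, which proves the first assertion.

On a conull set, therefore, $p(t)=p(t')$ implies $\tau(t)=\tau(t')$. Only countably many fibres of $\tau$ have positive measure, and $p$ is injective on the density points of each. If $\tau$ is reduced, then after discarding a null set every other fibre has at most one point. ∎

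## 4 Indiscernibility and Reducedness

Let $\mathcal P$ be the countable set of monomials in the entries of an array. For a coding $f$ and $j\ge-1$, put

$$\Lambda^f_j(x)=\Big(\int P(f(x))\,dx_{>j}\Big)_{P\in\mathcal P}\in I^{\mathcal P}.$$

This is an everywhere defined Borel function of $x_{\le j}$, and each of its coordinates involves finitely many labels. It records the conditional law of the array given $x_{\le j}$. We write $f\equiv_j g$ if $\Lambda_j^f=\Lambda_j^g$ almost everywhere. Thus $\equiv_{-1}$ is equivalence.

**Lemma 4.1.** *Let $j\ge0$, and let $\varphi$ be a relabelling.*

1. *If $f\equiv_j g$, then $f\equiv_{j-1}g$, and $f_j=g_j$ almost everywhere.*
2. *$\Lambda_j^{f\varphi}=\Lambda_j^f\circ\varphi$. Hence $f\equiv_j g$ if and only if $f\varphi\equiv_j g\varphi$.*
3. *If $\varphi$ is concentrated at rank $j$, then $f\varphi\equiv_{j-1}f$.*

*Proof.* For (1), integrate out the labels of rank $j$, and note that $f_j$ is itself a coordinate of $\Lambda^f_j$. Parts (2) and (3) follow from Lemma 3.3. ∎

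Split $x_{\le j}$ as $(b,t,z)$, where $(b,t)$ labels the subsets of $[j]$ and $z$ consists of all other labels of rank at most $j$.

**Definition 4.2 (Indiscernibility).** Labels $t,t'\in I$ are *indiscernible over $b$*, written $t\asymp^f_b t'$, if

$$\Lambda^f_j(b,t,z)=\Lambda^f_j(b,t',z)\quad\text{for almost every }z.$$

This relation is unchanged when a permutation of $[j]$ is applied to $b$, because the permutation only rearranges the coordinates of $z$ and the elements of $\mathcal P$.

The classes are the fibres of a Borel function. Indeed, for a Borel $I^{\mathcal P}$-valued function $L(z)$, consider the numbers $\int L_P(z)Q(z)\,dz$, where $P\in\mathcal P$ and $Q$ is a monomial in $z$. Let $\langle L\rangle\in I$ be the image of this countable family under a fixed Borel injection. Then $\langle L\rangle=\langle L'\rangle$ exactly when $L=L'$ almost everywhere. For sorted $b$, put

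$$\sigma^f(b,t)=\langle\Lambda_j^f(b,t,\cdot)\rangle,$$

and extend by symmetry. For almost every $b$, the fibres of $\sigma^f(b,\cdot)$ are the classes of $\asymp^f_b$.

**Definition 4.3 (Reduced coding).** A coding $f$ is *reduced at rank $j$* if, for almost every boundary $b$ of rank $j$, the classes of $\asymp_b^f$ form a reduced partition. It is *reduced* if it is reduced at every rank.

For fixed $b$, a relabelling $\varphi$ sends $z$ to a family $\varphi^b(z)$ that does not depend on $t$. This is because $[j]$ is contained in no other set of size at most $j$. By Lemma 3.3, the map $\varphi^b$ preserves $\lambda$.

**Lemma 4.4.**

1. *If $f\equiv_j g$, then for almost every $b$ of rank $j$, the relations $\asymp^f_b$ and $\asymp^g_b$ agree on a conull set. In particular, $f$ is reduced at rank $j$ if and only if $g$ is.*
2. *We have $t\asymp_b^{f\varphi}t'$ if and only if $\varphi_j(b,t)\asymp^f_{\varphi(b)}\varphi_j(b,t')$.*

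*Proof.* In (1), Fubini's theorem gives $\sigma^f=\sigma^g$ almost everywhere. For (2), use

$$\Lambda_j^{f\varphi}(b,t,z)=\Lambda_j^f(\varphi(b),\varphi_j(b,t),\varphi^b(z))$$

and the fact that $\varphi^b$ preserves $\lambda$. ∎

Indiscernibility concerns one label at a time, but it allows all labels of a given rank to be replaced at once.

**Lemma 4.5 (Replacement).** *Let $\rho(b,w)$ and $\rho'(b,w)$ be $I$-valued Borel functions of a boundary $b$ of rank $j$ and a point $w\in I^d$, symmetric in $b$. Suppose that for almost every $b$, both send $\lambda$ to $\lambda$, and $\rho(b,w)\asymp_b^f\rho'(b,w)$ for almost every $w$. Let $x_{<j}$ and $(w_A)_{|A|=j}$ be independent and uniform. Then, almost surely,*

$$\Lambda^f_j\big(x_{<j},(\rho(x_{\partial A},w_A))_A\big)=\Lambda^f_j\big(x_{<j},(\rho'(x_{\partial A},w_A))_A\big).$$

*Proof.* A given coordinate of $\Lambda_j^f$ involves finitely many sets $A$. Change $\rho$ to $\rho'$ at these sets one at a time. Consider two consecutive labellings in this sequence. After permuting $\mathbb N$, we may assume that they differ only at $A=[j]$. Their common part $z$ is uniform and independent of $(b,w_A)$. So Definition 4.2 shows that they give the same value almost surely. ∎

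**Example 4.6.** Consider the hypergraph generated by the function $W$ of Section 2. All vertex labels are indiscernible. The pair labels fall into two classes, $[0,1/2)$ and $[1/2,1]$. Here it matters that the other pair labels are held fixed, since a single pair label is independent of the hypergraph.

## 5 Purification

We will encounter identities that hold for almost every pair $(x,\eta)$ of labellings, where $\eta$ is auxiliary randomness that we want to discard. We cannot simply give all labels $\eta_A$ of one rank a common value, since such labellings form a null set. Instead, we let $\eta_A$ depend on the approximate positions of the vertex labels of $A$.

Let $D_\nu$ be the partition of $I$ into $2^\nu$ dyadic intervals, called *cells*. A **table** of generation $\nu$ is a labelling $c$ of the finite set $D_\nu$. It defines a map $\eta^c:\Omega\to\Omega$ by

$$\eta^c(x)_A=c_K,\qquad\text{where }K\text{ is the set of cells containing some }x_{\{v\}}\text{ with }v\in A.$$

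This map commutes with permutations. The label $\eta^c(x)_A$ depends only on the vertex labels of $A$, and is constant for $A=\emptyset$.

The proof below combines random choices within cells with Lebesgue points. These devices are also used in the removal lemmas of Elek and Szegedy [6] and Petrov [11]. We iterate them to obtain convergence in $L^1$.

**Lemma 5.1 (Purification).** *Let $h_1,h_2,\ldots:\Omega\times\Omega\to I$ be Borel functions, and let $G_1,G_2,\ldots\subseteq\Omega\times\Omega$ be conull Borel sets, each involving finitely many labels. There are tables $c^1,c^2,\dots$ such that, writing $\eta^\nu=\eta^{c^\nu}$, for every $i$:*

1. *the functions $h_i(x,\eta^\nu(x))$ converge in $L^1(\lambda)$ as $\nu\to\infty$; and*
2. *$\lambda\{x:(x,\eta^\nu(x))\in G_i\}\to1$.*

*Proof.* Choose $n_i$ so that $h_i$ and $G_i$ involve only subsets of $[n_i]$. Let $E_{\nu,i}$ be the set of $x$ whose first $n_i$ vertex labels lie in distinct cells of $D_\nu$. Its complement has measure at most $n_i^22^{-\nu}$.

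For $x\in E_{\nu,i}$ and a table $c$ of generation $\nu$, the labels $\eta^c(x)_A$ with $A\subseteq[n_i]$ are distinct coordinates of $c$. By Fubini's theorem, almost every $c$ therefore satisfies

$$(x,\eta^c(x))\in G_i\quad\text{for every }i\text{ and almost every }x\in E_{\nu,i}. \tag{3}$$

Give $\mathbb N\times\Omega$ the measure $\sum_i2^{-i}\delta_i\otimes\lambda$, and put

$$H_\nu(c)(i,x)=1_{E_{\nu,i}}(x)\,h_i(x,\eta^c(x)).$$

Then $H_\nu$ is a bounded measurable function from a finite-dimensional cube to the separable Banach space $L^1(\mathbb N\times\Omega)$. By the Lebesgue differentiation theorem for Bochner integrals, almost every $c$ is a Lebesgue point of $H_\nu$. Call $c$ *good* if it is an interior point of the cube, is a Lebesgue point, and satisfies (3).

Choose any good table $c^1$ of generation $1$. Suppose that a good table $c^\nu$ of generation $\nu$ has been chosen. Take $\varepsilon>0$ so small that the cube of radius $\varepsilon$ about $c^\nu$ consists of tables and, for $c'$ uniformly distributed in this cube,

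$$\mathbb E\,\|H_\nu(c')-H_\nu(c^\nu)\|<2^{-\nu}.$$

Let $\pi:D_{\nu+1}\to D_\nu$ send each cell to its parent. Define a random table of generation $\nu+1$ by

$$\tilde c_K=c^\nu_{\pi(K)}+\varepsilon U_K,$$

where the $U_K$ are independent and uniform on $[-1,1]$.

Fix $x\in E_{\nu,i}$. On subsets of $[n_i]$, both $\eta^{\tilde c}(x)$ and $\eta^{c'}(x)$ are obtained from $\eta^\nu(x)$ by independent uniform perturbations in $[-\varepsilon,\varepsilon]$. So they have the same law there, and consequently

$$\mathbb E\sum_i2^{-i}\int_{E_{\nu,i}}\big|h_i(x,\eta^{\tilde c}(x))-h_i(x,\eta^\nu(x))\big|\,dx<2^{-\nu}.$$

The law of $\tilde c$ is absolutely continuous, so $\tilde c$ is almost surely good. Choose a good outcome $c^{\nu+1}$ for which the sum is less than $2^{-\nu}$. Then

$$\big\|h_i(x,\eta^{\nu+1}(x))-h_i(x,\eta^\nu(x))\big\|_1\le(2^i+n_i^2)\,2^{-\nu}.$$

These bounds are summable in $\nu$, which proves the first assertion. The second follows from (3). ∎

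## 6 Existence of Reduced Codings

We reduce a coding one rank at a time, starting from the bottom.

**Proposition 6.1.** *For every coding $f$ and $j\ge0$, there is a coding $f'\equiv_{j-1}f$ that is reduced at rank $j$.*

*Proof.* Apply Lemma 3.7 to $\sigma^f$ at rank $j$, obtaining $q$ and $p$. We also write $p$ for the corresponding relabelling concentrated at rank $j$. Let $r$ be the function given by Lemma 3.6. Then

$$p(b,r(b,s,u))=s\quad\text{and}\quad\sigma^f(b,r(b,s,u))=q(b,s) \tag{4}$$

almost everywhere.

Define a labelling $y=y(x,\eta)$ by $y_A=r(x_{\partial A},x_A,\eta_A)$ for $|A|=j$, and $y_A=x_A$ otherwise. When $x$ and $\eta$ are independent and uniform, $y$ is uniform and $p(y)=x$ almost surely.

By (4), the labels $r(b,s,u)$ and $r(b,s,u')$ are indiscernible for almost every $(b,s,u,u')$. Lemma 4.5, with $w=(s,u,u')$, shows that $\Lambda_j^f(y(x,\eta))$ is almost surely unchanged when $\eta$ is resampled. Hence

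$$\Lambda_j^f(y(x,\eta))=L(x)\quad\text{almost everywhere}, \tag{5}$$

where $L(x)$ is the average of the left side over $\eta$.

Apply Lemma 5.1 to the entries of $f(y(x,\eta))$ and to the conull sets on which the coordinates of (5) hold. The formula

$$f^\nu(x)=f\big(y(x,\eta^\nu(x))\big)$$

defines codings, and their components converge in $L^1$ to those of a coding $f'$.

The labels of $y(x,\eta^\nu(x))$ of rank at most $j$ depend only on $x_{\le j}$, and its higher labels are those of $x$. Therefore

$$\Lambda_j^{f^\nu}(x)=\Lambda_j^f\big(y(x,\eta^\nu(x))\big).$$

Each coordinate of the right side equals that of $L(x)$ with probability tending to $1$. Each coordinate of the left side converges in $L^1$ to that of $\Lambda_j^{f'}$. So $\Lambda_j^{f'}=L$ almost everywhere.

Now (5) says that $\Lambda_j^f(y)=\Lambda_j^{f'}(p(y))$ almost surely, that is, $f\equiv_j f'p$. Lemma 4.1 then gives $f\equiv_{j-1}f'$.

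It remains to check reducedness. By Lemma 4.4, for almost every $b$ there is a conull Borel set $T$ such that, for $t,t'\in T$,

$$p(b,t)\asymp_b^{f'}p(b,t')\iff t\asymp_b^f t'\iff q(b,p(b,t))=q(b,p(b,t')).$$

The image of a conull Borel set under a measure-preserving Borel map is analytic and conull. So on a conull set, the classes of $\asymp_b^{f'}$ are the fibres of the monotone function $q(b,\cdot)$. They therefore form a reduced partition. ∎

**Theorem 6.2 (Existence).** *Every coding is equivalent to a reduced coding.*

*Proof.* Put $f^{(-1)}=f$. By Proposition 6.1, choose codings $f^{(j)}\equiv_{j-1}f^{(j-1)}$ with $f^{(j)}$ reduced at rank $j$. For $n\ge j\ge0$, Lemma 4.1 gives $f^{(n)}\equiv_j f^{(j)}$, and hence $f^{(n)}_j=f^{(j)}_j$.

Define $g_j=f_j^{(j)}$. Fix $j\ge-1$ and a monomial $P$, and choose $n\ge j$ such that $P$ involves only entries indexed by sequences of length at most $n$. Then $P(g(x))=P(f^{(n)}(x))$ almost surely. It follows that $g\equiv_j f^{(j)}$ for every $j\ge-1$. So $g$ is equivalent to $f$, and it is reduced by Lemma 4.4. ∎

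## 7 Equivalence of Codings and the Uniqueness Theorem

Suppose that two codings have been matched below rank $j$. Theorem 3.4 can match them at rank $j$ as well, but it introduces new randomness at the lower ranks. Purification removes this randomness.

**Lemma 7.1.** *If $f\equiv_{j-1}g$, then $f\alpha\equiv_j g\beta$ for some relabellings $\alpha$ and $\beta$ concentrated at rank $j$.*

*Proof.* Let $f_m^+(x)$ record $f_m(x)$ together with all labels of $x\in\Omega_m$ of rank less than $j$, using a fixed Borel injection into $I$. Define $g^+$ in the same way. The hypothesis says that $f^+$ and $g^+$ are equivalent. By Theorem 3.4, there are relabellings $\gamma,\delta$ with $f^+\gamma=g^+\delta$. Thus $f\gamma=g\delta$, and $\gamma_m=\delta_m$ almost everywhere for $m<j$.

For $m<j$, let $r_m$ be the function obtained from $\gamma_m$ by Lemma 3.6. Define $\zeta=\zeta(x,\eta)$ recursively by

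$$\zeta_A=\begin{cases}r_{|A|}(\zeta_{\partial A},x_A,\eta_A)&\text{if }|A|<j,\\ x_A&\text{if }|A|\ge j.\end{cases}$$

When $x$ and $\eta$ are independent and uniform, induction on rank shows that $\zeta$ is uniform and that $\gamma(\zeta)_{<j}=\delta(\zeta)_{<j}=x_{<j}$ almost surely. Since $f\gamma=g\delta$, Lemma 4.1 gives

$$\Lambda_j^f\big(x_{<j},(\gamma_j(\zeta_{\partial A},x_A))_{|A|=j}\big)=\Lambda_j^g\big(x_{<j},(\delta_j(\zeta_{\partial A},x_A))_{|A|=j}\big) \tag{6}$$

for almost every $(x,\eta)$.

Apply Lemma 5.1 to the two functions $\gamma_j(\zeta_{\partial[j]},x_{[j]})$ and $\delta_j(\zeta_{\partial[j]},x_{[j]})$, and to the conull sets on which the coordinates of (6) hold. After substituting $\eta^\nu(x)$ for $\eta$, the boundary $\zeta_{\partial[j]}$ depends only on $b=x_{\partial[j]}$. The two functions thus become symmetric functions $\alpha_j^\nu(b,t)$ and $\beta_j^\nu(b,t)$ that preserve $\lambda$ in $t$. They define relabellings $\alpha^\nu$ and $\beta^\nu$ concentrated at rank $j$.

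Passing to a subsequence, we may assume that these functions converge almost everywhere. Their limits are symmetric and, by bounded convergence, preserve $\lambda$ in $t$ for almost every $b$. So they define relabellings $\alpha$ and $\beta$ concentrated at rank $j$.

For any bounded Borel function $L$ of finitely many labels, $L\circ\alpha^\nu\to L\circ\alpha$ in $L^1$. This is clear for continuous $L$. It follows in general by $L^1$ approximation, because all these maps preserve $\lambda$. The same holds for $\beta$.

Each coordinate of $\Lambda_j^f\circ\alpha^\nu$ agrees with that of $\Lambda_j^g\circ\beta^\nu$ with probability tending to $1$. Hence $\Lambda_j^f\circ\alpha=\Lambda_j^g\circ\beta$ almost everywhere. ∎

When $g$ is reduced, the two relabellings can be replaced by one.

**Proposition 7.2.** *Suppose that $f\equiv_{j-1}g$ and that $g$ is reduced at rank $j$. Then $f\equiv_j g\varphi$ for a relabelling $\varphi$ concentrated at rank $j$. If $f$ is also reduced at rank $j$, then $\varphi$ can be chosen to be an isomorphism.*

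*Proof.* Take $\alpha$ and $\beta$ from Lemma 7.1. For sorted $b$, put

$$\tau^f(b,s)=\big\langle z\mapsto\Lambda_j^f(b,s,\alpha^b(z))\big\rangle,\qquad\tau^g(b,s)=\big\langle z\mapsto\Lambda_j^g(b,s,\beta^b(z))\big\rangle,$$

and extend by symmetry. Since $\alpha^b$ and $\beta^b$ preserve $\lambda$, the fibres of $\tau^f(b,\cdot)$ and $\tau^g(b,\cdot)$ are the classes of $\asymp_b^f$ and $\asymp_b^g$, respectively. From $f\alpha\equiv_j g\beta$ we get

$$\tau^f(b,\alpha_j(b,t))=\tau^g(b,\beta_j(b,t))\quad\text{almost everywhere}. \tag{7}$$

Hence, for almost every $b$, the functions $\tau^f(b,\cdot)$ and $\tau^g(b,\cdot)$ have the same quantile function $q(b,\cdot)$.

Let $p^f$ and $p^g$ be the maps given by Lemma 3.7. Since $g$ is reduced at rank $j$, the map $p^g(b,\cdot)$ is injective on a conull set for almost every $b$. Let $r$ be its inverse from Lemma 3.6, and define

$$\varphi_j(b,s)=r(b,p^f(b,s)).$$

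This gives a relabelling concentrated at rank $j$, and almost everywhere

$$\tau^g(b,\varphi_j(b,s))=q(b,p^f(b,s))=\tau^f(b,s).$$

Together with (7), this shows that $\varphi_j(b,\alpha_j(b,t))\asymp_b^g\beta_j(b,t)$ almost everywhere. By Lemma 4.5,

$$g\varphi\alpha\equiv_j g\beta\equiv_j f\alpha.$$

Lemma 4.1(2) now gives $g\varphi\equiv_j f$.

If $f$ is reduced at rank $j$, then $p^f(b,\cdot)$ is also injective on a conull set for almost every $b$, and hence so is $\varphi_j(b,\cdot)$. ∎

**Theorem 7.3 (Uniqueness).** *Let $f$ and $g$ be equivalent codings.*

1. *If $g$ is reduced, then $f=g\varphi$ for some relabelling $\varphi$.*
2. *If both are reduced, then $f=g\varphi$ for some isomorphism $\varphi$.*

*Conversely, if every coding equivalent to $g$ is a pullback of $g$, then $g$ is reduced.*

*Proof.* We construct the components $\varphi_j$ by induction. Write $\varphi^{<j}$ for the relabelling with components $\varphi_0,\dots,\varphi_{j-1}$ that leaves all higher labels unchanged. The inductive hypothesis is $f\equiv_{j-1}g\varphi^{<j}$, which holds for $j=0$.

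By Lemma 4.4(2), the classes of $g\varphi^{<j}$ over a boundary $b$ of rank $j$ are those of $g$ over $\varphi^{<j}(b)$. The map on boundaries preserves $\lambda$, so $g\varphi^{<j}$ is reduced at rank $j$. Proposition 7.2 gives a relabelling $\psi$ concentrated at rank $j$ with $f\equiv_j g\varphi^{<j}\psi$. Put $\varphi_j=\psi_j$. Then $\varphi^{<j}\psi=\varphi^{<j+1}$, which completes the step.

The component $(g\varphi)_j$ involves only $\varphi_0,\dots,\varphi_j$. So Lemma 4.1(1) gives $f_j=(g\varphi)_j$ for every $j$, proving (1). If $f$ is reduced, each $\psi$ can be chosen to be an isomorphism, proving (2).

For the converse, Theorem 6.2 shows that some pullback $g\varphi$ is reduced. Fix $j$. For each $b$ in a conull Borel set, choose a conull Borel set $T_b$ witnessing that the classes of $\asymp_b^{g\varphi}$ form a reduced partition. By Lemma 4.4(2), the preimage of a null class of $\asymp^g_{\varphi(b)}$ is empty or a null class of $\asymp_b^{g\varphi}$. Thus each null class of $\asymp^g_{\varphi(b)}$ meets the conull set $\varphi_j(b,T_b)$ in at most one point. The boundaries $\varphi(b)$ form a conull set, so $g$ is reduced at rank $j$. ∎

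**Corollary 7.4.** *Two codings are equivalent if and only if they are pullbacks of a common reduced coding.* ∎

**Corollary 7.5.** *For a uniform boundary $b$ of rank $j$, list the positive measures of the classes of $\asymp_b^f$ in decreasing order. The distribution of this random list depends only on the law of the array.*

*Proof.* By Lemma 4.4, the distribution is unchanged by pullback. Apply Corollary 7.4. ∎

## 8 Applications and Examples

### 8.1 Hypergraph Limits

A **$k$-graphon** is a symmetric Borel function $W$, with values in $I$, of the labels $x_A$ with $\emptyset\ne A\subsetneq[k]$. Its coding $f^W$ is given by $f^W_k(x)=1[x_{[k]}\le W(x)]$, with all other components zero.

By inclusion–exclusion, two $k$-graphons have the same homomorphism densities exactly when their codings are equivalent. We call $W$ reduced if $f^W$ is reduced. This is automatic at rank $0$ and at ranks $j\ge k$. For a relabelling $\varphi$ that ignores $x_\emptyset$ at positive ranks, write $W^\varphi=W\circ\varphi$.

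**Theorem 8.1.** *Let $k\ge2$. Every $k$-graphon has the same homomorphism densities as some reduced $k$-graphon $V$. The $k$-graphons with these densities are exactly the pullbacks $V^\varphi$. For those that are reduced, $\varphi$ can be chosen to be an isomorphism.*

*Proof.* Given $W$, write $f^W=g\varphi$ with $g$ reduced. Let $g^a$ be obtained from $g$ by fixing $x_\emptyset=a$. Since $\Lambda_0^g\circ\varphi=\Lambda_0^{f^W}$ is almost everywhere constant, $g^a$ is equivalent to $f^W$ for almost every $a$. By Fubini's theorem, it is also reduced for almost every $a$. Fix $a$ with both properties.

The function $g_k^a$ is almost everywhere symmetric and $\{0,1\}$-valued, and the other components of $g^a$ vanish almost everywhere. Put $V=\int g_k^a\,dx_{[k]}$. Given the labels of rank less than $k$, the edges generated by $g^a$ are independent, with probabilities given by $V$. Hence $f^V\equiv_{k-1}g^a$. So $V$ is reduced and equivalent to $W$.

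If $U$ is equivalent to $V$, Theorem 7.3 gives $f^U=f^V\psi$, where $\psi$ can be chosen to be an isomorphism when $U$ is reduced. Fixing almost any value of $x_\emptyset$ and integrating out $x_{[k]}$ expresses $U$ as the required pullback of $V$. Conversely, pullbacks of $V$ are equivalent to $V$ by Lemma 3.3. ∎

For $k=2$, indiscernible vertex labels are precisely twins. So we recover the theorem of [3], with atoms resolved into intervals.

### 8.2 Block Models

For models with finitely many labels, the uniqueness theorem has a finite form. In this subsection, a finite ordered set $A$ is identified with $[|A|]$ in increasing order, and labels are attached only to nonempty sets.

**Definition 8.2 (Block model).** A *block model* of height $k$ assigns to each admissible boundary $b$ of rank $1\le j\le k$ a finite set $L(b)$, with a probability measure of full support. Here, recursively, a family of labels $\ell$ is *admissible* if $\ell_A\in L(\ell_{\partial A})$ for each set $A$ in its domain. The model also has output functions $F_m$, for $1\le m\le k$, from the admissible labellings of $[m]$ to $I$. Sampling the labels rank by rank, independently given their boundaries, yields an array indexed by increasing tuples.

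Two labels in $L(b)$, of rank $j$, are *twins* if exchanging them at one set with boundary $b$ never changes the conditional law of the array, given an admissible labelling of any $[n]$ up to rank $j$.

An *isomorphism* of block models is a family of probability-preserving bijections $\theta_b:L(b)\to L'(\theta b)$ that preserves the outputs.

**Theorem 8.3.** *Every block model has the same law as a twin-free one. Any two twin-free block models of height $k$ with the same law are isomorphic.*

*Proof.* If two distinct labels are twins, delete one and give its mass to the other. Replacing its occurrences one at a time shows that the law is unchanged. This process terminates, which proves the first claim.

Next, turn a twin-free model into a coding. Identify a vertex label with a pair $(u_v,\ell_v)$, where $u_v$ is uniform and $\ell_v$ is an independent label of rank $1$. Order the vertices by the values $u_v$. At each rank $2\le j\le k$, represent $L(b)$ by a partition of $I$ into intervals. Let the coding report the values $u_v$ and the outputs of the model.

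Almost surely, every finite admissible context around a given boundary occurs with positive probability. So twin-freeness implies that, up to null sets, the indiscernibility classes are points at rank $1$ and the chosen intervals at ranks $2,\dots,k$. At the other ranks there is a single class. Thus the coding is reduced.

Two models with the same law give equivalent codings. By Theorem 7.3, these are related by an isomorphism $\varphi$, which preserves each $u_v$. Fix a value of $x_\emptyset$ outside the exceptional null set. For almost every $u_v$, the map $\varphi$ induces a probability-preserving bijection of the finite labels of rank $1$. By Lemma 4.4, it does the same at higher ranks, over almost every boundary. It remains to remove the dependence of these bijections on the continuous labels.

Choose the $u_v$ independently and uniformly from the intervals $(1-2^{1-v},1-2^{-v})$, so that they increase. For a singleton $A=\{v\}$ with label $\ell$, put $x_{A,\ell}=(u_v,\ell)$. For $2\le|A|\le k$ and each admissible labelling $\ell$ of $A$, independently choose a uniform point $x_{A,\ell}$ in the interval representing $\ell_A$.

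Each family $(x_{B,\ell|B})_{\emptyset\ne B\subseteq A}$ has an absolutely continuous law. So almost surely all these families avoid the exceptional null sets. Applying $\varphi$ to them gives, for each $A$, a map $\theta_A$ between the admissible labellings of $A$ in the two models. These maps commute with restriction and preserve outputs, and they are probability-preserving bijections over each boundary.

There are finitely many possibilities for $\theta_A$. By Ramsey's theorem, on some infinite set of vertices $\theta_A$ depends only on $|A|$. These common maps form an isomorphism. ∎

The isomorphism in Theorem 8.3 may use the order of the vertices, just as the one in Theorem 7.3 may use redundant vertex labels. This cannot be avoided.

**Example 8.4 (Even 4-graphs).** Let $S$ be a uniformly random symmetric $\{\pm1\}$-valued function on triples of distinct vertices, and let $T$ be a uniformly random alternating one. For $R\in\{S,T\}$, put

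$$Y^R(a,b,c,d)=R(b,c,d)\,R(a,c,d)\,R(a,b,d)\,R(a,b,c).$$

Both arrays are symmetric: for $T$, an adjacent transposition exchanges two factors and changes the signs of the other two. They have the same law, since on increasing triples both $S$ and $T$ are independent uniform signs.

Each model has one vertex label, one pair label, and two triple labels, which are not twins. But the symmetric group $S_3$ acts trivially on the triple labels of the first model, and by sign on those of the second. So no isomorphism between them commutes with permutations. Thus, once atoms are collapsed, equivalent twin-free models of 4-uniform hypergraphs need not be isomorphic.

With vertex labels in $I$, an isomorphism does exist: multiply by the sign of the permutation that sorts the three vertex labels.

## 9 Conclusion

We defined indiscernibility for the latent labels of an exchangeable array, and showed that removing indiscernible duplicates yields a representation that is unique up to isomorphism. Every other representation is a pullback of it. In particular, the twin-free normal form for graph limits extends, with atoms resolved, to hypergraphs of every uniformity.

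The proof uses the atomless vertex labels twice: to break symmetry, and to index the tables in the purification lemma. Example 8.4 shows that some means of breaking symmetry is necessary.

We leave the following questions open:

- Can the atoms be collapsed for 3-uniform hypergraphs without losing uniqueness?
- Does Theorem 8.3 extend to ordered models with arbitrary standard probability spaces of labels?
- Can the reduced representation be chosen as a Borel function of the law, strengthening [7]?
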